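\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\HH}{\mathcal{H}_{2g+1}(\mathbb{F}_q)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spc}{\mathrm{sp}}

\begin{document}

\title[M\"obius sums uniformly in the genus]{The summatory M\"obius function of hyperelliptic curves, uniformly in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cha proved that a truncated average of the natural bound for the summatory M\"obius function, over the hyperelliptic curves of a fixed genus $g$ over $\Fq$, tends to a unitary symplectic integral $\I(g)$ as $q$ grows. We make this theorem uniform in the genus. With Cha's truncation, the average is asymptotic to $\I(g)$ as soon as $q$ exceeds a fixed power of $g$, and the truncation level may be a power of $q$. If one instead omits the individual zeros that lie in clusters, no relation between $q$ and $g$ is needed. In particular, this second average has order $g^{1/4}$ over every sufficiently large fixed field of odd order.
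\end{abstract}

\maketitle

\section{Introduction}

Let $M(x)=\sum_{n\le x}\mu(n)$ be the summatory function of the M\"obius function. If the Riemann hypothesis holds and the zeros $\rho$ of $\zeta(s)$ are simple, the large values of $M(x)/\sqrt x$ are governed by the numbers $1/|\zeta'(\rho)|$; see Ng \cite{Ng}. A conjecture of Gonek and Hejhal, refined by Hughes, Keating and O'Connell \cite{HKO}, predicts that the sum of these numbers up to height $T$ has order $T(\log T)^{1/4}$. Under the same two hypotheses, Heap, Li and Zhao \cite{HLZ} proved the lower bound. The upper bound is obstructed by zeros that might be very close together. Bui, Florea and Milinovich \cite{BFM} obtained the conditional bound $T^{1+\varepsilon}$ after removing such zeros.

Cha \cite{Cha} studied the function field analog. Let $q$ be an odd prime power and let $\HH$ be the set of monic squarefree $f\in\Fq[x]$ of degree $2g+1$, where $g\ge1$. Let $C_f$ be the curve $y^2=f(x)$, with zeta function $Z_f(u)$ and inverse zeros $\gamma_j=\sqrt q\,e^{i\theta_j}$, $1\le j\le 2g$. Let $M_f(X)$ be the sum of the M\"obius function over the effective divisors of $C_f$ of degree at most $X$. When the zeros are simple, Cha showed that
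\begin{equation}\label{eq:BD}
B(C_f):=\limsup_{X\to\infty}\frac{M_f(X)}{q^{(X+1)/2}}
\ \le\
D(C_f):=\frac1{\sqrt q}\sum_{j=1}^{2g}\left|\frac{\gamma_j}{Z_f'(\gamma_j^{-1})}\,\frac{\gamma_j}{\gamma_j-1}\right|.
\end{equation}
Equality holds under the Linear Independence property (LI), which says that $\pi$ and the $\theta_j\in[0,\pi]$ are linearly independent over $\mathbb Q$.

For $U\in\USp(2g)$ with eigenangles $\theta_j$, put
\[
\mathcal Z_U(\theta)=\det(I-Ue^{-i\theta}),\qquad
\varphi(U)=\sum_{j=1}^{2g}\frac1{|\mathcal Z_U'(\theta_j)|},\qquad
\I(g)=\int_{\USp(2g)}\varphi\,d\mu_{\mathrm{Haar}},
\]
with $\varphi=\infty$ if an eigenvalue is repeated. Let $D^T(C_f)$ be $D(C_f)$ if $\varphi\le T$ at the unitarized Frobenius class of $C_f$, and $0$ otherwise. Define $B^T$ in the same way, and denote averages over the family by a bar. The main theorem of \cite{Cha}, Theorem 3.3 there, states that for fixed $q$ and $g$
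\begin{equation}\label{eq:Cha}
\lim_{T\to\infty}\lim_{n\to\infty}\overline D^T(\mathcal H_{2g+1}(\mathbb F_{q^n}))=\I(g).
\end{equation}
Humphries \cite{Hum} obtained a version for $B$ and found the limiting distribution of $B$, again for fixed $g$. Cha also conjectured an asymptotic formula for $\I(g)$, of order $g^{1/4}$. That formula follows from a later estimate of Claeys, Glesner, Minakov and Yang \cite{CGMY}, as we recall in \S\ref{sec:RMT}.

In the analogy with $\zeta(s)$, it is $g$ that plays the role of the logarithm of the height, so one wants $g$ to grow. The proof of \eqref{eq:Cha} uses Deligne's equidistribution theorem \cite{KS}, whose usual error bound requires $q$ to be at least exponential in $g$.

We prove two versions of \eqref{eq:Cha} that are uniform in the genus. The first, Theorem \ref{thm:poly}, keeps Cha's truncation. It says that
\begin{equation}\label{eq:intro1}
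\overline D^T(\HH)\sim\I(g)
\qquad\text{whenever}\qquad
g,T\le q^{1/3000}\quad\text{and}\quad T/g^{1/4}\to\infty.
\end{equation}
The characteristic may vary. The exponent $1/4$ cannot be lowered, because $\overline D^T\ll T$. The second version has no restriction on $g$, and it truncates zero by zero.

\begin{definition}
Let $R\ge1$. The zero $\gamma_j$, or its index $j$, is \emph{$R$-separated} if, for every $x\ge0$, at most $Rgx$ of the angles $\theta_k$ with $k\ne j$ lie within distance $x$ of $\theta_j$ in $\mathbb R/2\pi\mathbb Z$. We let $D_R(C_f)$ be the sum in \eqref{eq:BD} restricted to the $R$-separated zeros.
\end{definition}

Such a zero is simple, so $D_R$ is defined for every curve. For comparison, an arc of radius $x$ contains $2gx/\pi$ angles on average. Theorem \ref{thm:all} says that
\begin{equation}\label{eq:intro2}
\limsup_{q\to\infty}\ \sup_{g\ge1}\ \left|\frac{\overline D_R(\HH)}{\I(g)}-1\right|\ll\frac1R .
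\end{equation}
Thus, for large $R$ and each sufficiently large \emph{fixed} $q$, we have $\overline D_R\asymp g^{1/4}$ as $g\to\infty$. It also follows that the average of the sum over all simple zeros is at least $(1-\varepsilon)\I(g)$ for all $g$, once $q\ge q_0(\varepsilon)$.

Our geometric input is the homological vanishing proved by Bergstr\"om, Diaconu, Petersen and Westerland \cite{BDPW} and by Miller, Patzt, Petersen and Randal-Williams \cite{MPPRW}. These authors applied it to integer moments. Wang \cite{Wang} applied it to ratios away from the critical line and to the one-level density. To reach $1/|\mathcal Z_U'(\theta_j)|$, we split it into a mollifier and a factor that depends essentially on the nearby zeros. The mollifier and the treatment of its exceptional set follow Harper \cite{Har} and Radziwi{\l}{\l} and Soundararajan \cite{RS}; Kirila \cite{Kir} used Harper's method for sums over zeros. The main new step is Proposition \ref{prop:transfer}. It shows that, even with the mollifier as a weight, the local statistics of the zeros agree with those of a random matrix when $q$ and $g$ tend to infinity at arbitrary rates.

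Three things are not achieved here. We do not remove the truncation altogether. For fixed $q$ we obtain nearly matching upper and lower bounds, but no asymptotic formula. Finally, we can replace $D$ by $B$ in \eqref{eq:intro1} unconditionally only for $g=o(\sqrt{\log q})$. See Remark \ref{rmk:end}.

\section{An approximate formula at separated zeros}

From now on $C$ and $c$ denote positive absolute constants, which may change from line to line, and $\|x\|$ is the distance from $x$ to $2\pi\mathbb Z$. For a class function on $\USp(2g)$, we write $\E_q$ for its average over the Frobenius classes of $\HH$ and $\E_\infty$ for its Haar average. We number the angles so that $\theta_{g+j}=-\theta_j$, and put
\[
p_k=\tr U^k,\qquad
Y_j=\frac1{|\mathcal Z_U'(\theta_j)|}=\prod_{k\ne j}|1-e^{i(\theta_k-\theta_j)}|^{-1},\qquad
\varphi_R=\sum_{j\ R\text{-separated}}Y_j .
\]
Differentiating $Z_f(u)=\prod_k(1-\gamma_ku)/((1-u)(1-qu))$ shows that a simple zero contributes $|1-q^{-1/2}e^{i\theta_j}|\,Y_j$ to \eqref{eq:BD}. Hence
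\begin{equation}\label{eq:Dphi}
D=(1+O(q^{-1/2}))\varphi,\qquad D_R=(1+O(q^{-1/2}))\varphi_R .
\end{equation}

For real $N\ge1/2$, define
\[
\sigma_N(x)=\sum_{1\le k\le N}\Big(\frac1k-\frac1N\Big)\cos kx,\qquad
r_N(x)=-\log|1-e^{ix}|-\sigma_N(x),
\]
\[
S_N(\theta)=\sum_{j}\sigma_N(\theta-\theta_j)=\sum_{1\le k\le N}\Big(\frac1k-\frac1N\Big)p_k\cos k\theta .
\]
Note that $\sigma_N(x)=\log N+O(1)$ for $\|x\|\le1/N$.

\begin{lemma}\label{lem:approx}
We have $r_N(x)\ll 1/N+\log(1+(N\|x\|)^{-2})$. If $j$ is $R$-separated, then
\[
\log Y_j=S_N(\theta_j)-\sigma_N(0)+O(Rg/N).
\]
\end{lemma}

\begin{proof}
The first bound is clear for $\|x\|\le1/N$. The function $2r_N+1/N$ has Fourier coefficients $\min(1/|k|,1/N)$, whose second differences have absolute sum $O(N^{-2})$. It is therefore $O((N\|x\|)^{-2})$, which settles the remaining range.

The error in the second formula is $\sum_{k\ne j}r_N(\theta_j-\theta_k)$. The $m$-th nearest neighbor of $\theta_j$ is at distance at least $m/(Rg)$. So the error is
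\[
\ll g/N+\sum_{m\ge1}\log\big(1+(Rg/Nm)^2\big)\ll Rg/N.\qedhere
\]
\end{proof}

We detect separation with the Fej\'er kernel. For an integer $m\ge1$, put
\[
\Delta_m(x)=\Big(\frac{\sin(mx/2)}{m\sin(x/2)}\Big)^2=\frac1m\sum_{|k|<m}\Big(1-\frac{|k|}m\Big)e^{ikx},
\]
\[
\Gamma_m(\theta)=\frac mg\Big(\sum_k\Delta_m(\theta-\theta_k)-1\Big).
\]
We have $\Delta_m(x)\le\min(1,\pi^2/(m\|x\|)^2)$, and $\Delta_m(x)\ge0.9$ for $\|x\|\le1/m$.

\begin{lemma}\label{lem:fejer}
If $j$ is $R$-separated, then $\Gamma_m(\theta_j)\le7R$ for all $m$. If $\Gamma_m(\theta_j)\le8R$ for all powers of two $m\le32Rg$, then $j$ is $20R$-separated.
\end{lemma}

\begin{proof}
The first claim follows from $\sum_{n\ge1}\min(1,y^2/n^2)\le2y$ with $y=\pi Rg/m$.

In the second, the number of other angles within $1/m$ of $\theta_j$ is at most $9Rg/m$. For the largest allowed $m$, say $m^*$, this is less than $1$. For $1/m^*<x\le1$, choose $m\in(1/(2x),1/x]$ to get at most $18Rgx$ angles within distance $x$. For $x>1$ the trivial bound $2g$ suffices.
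\end{proof}

\section{Traces of Frobenius in the universal family}

\subsection{Characters of high degree}
Let $V_\lambda$ be the irreducible representation of $\USp(2g)$ attached to a partition $\lambda$ with at most $g$ parts, and let $\chi_\lambda$ be its character. We use two theorems on the homology $H_i(\mathrm{Br}_{2g+1};V_\lambda)$ of the braid group.
\begin{itemize}
\item For every $\lambda$, it agrees with the stable homology when $i\le(2g-34)/34$ \cite[Theorem 1.4 and Proposition 1.5]{MPPRW}.
\item The stable homology vanishes for $i<|\lambda|/4$ \cite[Theorem 7.0.2]{BDPW}.
\end{itemize}
Also $H_0=0$ for $\lambda\neq\emptyset$, since the monodromy is Zariski dense. So $H_i=0$ for $i<\min(|\lambda|,g)/34$. The Fuks cell decomposition gives $\dim H_i\le\binom{2g}i\dim V_\lambda$. The trace formula, the comparison with characteristic zero and Deligne's bounds, as in \cite[\S11]{BDPW}, now give for all odd $q$
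\begin{equation}\label{eq:vanish}
|\E_q\chi_\lambda|\le2\dim V_\lambda\sum_{i\ge\min(|\lambda|,g)/34}\binom{2g}iq^{-i/2}.
\end{equation}
For fixed $g$, this contains equidistribution as $q\to\infty$ through odd prime powers.

For $F=\sum c_\lambda\chi_\lambda$, put $\|F\|_A=\sum|c_\lambda|\dim V_\lambda$. This norm is submultiplicative. The $a$-th coefficients of $\det(I-zU)$ and of its reciprocal are, up to sign, the characters of the $a$-th exterior and symmetric powers. Taking the logarithmic derivative, we get
\begin{equation}\label{eq:pA}
\|p_k\|_A\le 2g\rho^{1-k}\Big(\frac{1+\rho}{1-\rho}\Big)^{2g}\qquad(k\ge1,\ 0<\rho<1).
\end{equation}

\subsection{Polynomials of low degree}
Regard the $p_k$ as variables, with $\deg p_k=k$. Let $|F|_1$ be the sum of the absolute values of the coefficients of $F\in\mathbb R[p_1,p_2,\dots]$.

We use the standard random models. For monic irreducible $\varpi\in\Fq[x]$, let $X_\varpi$ be independent symmetric variables in $\{0,\pm1\}$ that vanish with probability $1/(q^{\deg\varpi}+1)$. Let $\E_q^*$ be the expectation when
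\begin{equation}\label{eq:model}
p_k=-q^{-k/2}\sum_{n\deg\varpi=k}(\deg\varpi)X_\varpi^n .
\end{equation}
Let $\E_\infty^*$ be the expectation when the $p_k$ are independent Gaussians of variance $k$, with mean $-1$ for even $k$ and $0$ for odd $k$. The norms $\|\cdot\|_2$ and $\|\cdot\|_4$ refer to $\E_\infty^*$.

\begin{lemma}\label{lem:low}
If $\deg F\le g/3$, then $\E_\infty F=\E_\infty^*F$ and $\E_qF=\E_q^*F+O(q^{-g/2}|F|_1)$.
\end{lemma}

\begin{proof}
The first identity is the moment formula of Diaconis and Shahshahani, which holds up to degree $2g+1$ by \cite{HR}.

The traces of Frobenius are given by \eqref{eq:model} with the residue symbols $(f/\varpi)$ in place of $X_\varpi$, and the weights $\deg\varpi$ add up to $q^k$. Since $(3\sqrt q)^{g/3}\le q^{g/2}$, it suffices to show that for monic $m$ the mean of $(f/m)$ is within $O(3^{\deg m}q^{-g})$ of its model value. The sum of $(f/m)u^{\deg f}$ over all monic squarefree $f$ is
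\[
(1-qu^2)\,L(u,(\cdot/m))\prod_{\varpi\mid m}(1-u^{2\deg\varpi})^{-1}.
\]
If $m$ is not a square, $L$ is a polynomial of degree less than $\deg m$ with inverse roots of modulus at most $\sqrt q$. If $m$ is a square, the whole expression is $\frac{1-qu^2}{1-qu}\prod_{\varpi\mid m}(1+u^{\deg\varpi})^{-1}$. In both cases it is $O(3^{\deg m})$ on $|u|=q^{-1/2}$. Apply Cauchy's formula on this circle. The pole at $1/q$, if present, gives the model value.
\end{proof}

For a sequence $t=(t_k)$, put
\[
\langle t\rangle=\sum_k\frac{t_kp_k}k,\qquad
\G(t)=\log\E_\infty^*e^{\langle t\rangle}=\sum_k\frac{t_k^2-t_{2k}}{2k}.
\]
Let $\partial_k=k\,\partial/\partial p_k$. For a partition $\mu$, write $t_\mu=\prod t_{\mu_i}$ and $\partial_\mu=\prod\partial_{\mu_i}$.

\begin{lemma}\label{lem:edge}
\textup{(a)} For real $t$ of finite support, $\log\E_q^*e^{\langle t\rangle}\le\G(t)+O(1+\max t_k^2)$.

\textup{(b)} There are numbers $a_\mu(q)$ such that, for every polynomial $F$,
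\[
\E_q^*F-\E_\infty^*F=\sum_{\mu\ne\emptyset}a_\mu\,\E_\infty^*\partial_\mu F .
\]
For each fixed $b\ge1$, we have $\sum_{\mu\ne\emptyset}|a_\mu|b^{|\mu|}\to0$ as $q\to\infty$.
\end{lemma}

\begin{proof}
We have $\langle t\rangle=\sum_\varpi(\alpha_\varpi X_\varpi+\beta_\varpi X_\varpi^2)$. Here, for $d=\deg\varpi$, the numbers $\alpha_\varpi$ and $\beta_\varpi$ are the sums of $-t_{nd}/(nq^{nd/2})$ over odd and even $n\geq1$ respectively. There are $q^d/d+O(q^{d/2})$ primes of degree $d$.

For (a), use $\cosh\alpha\le e^{\alpha^2/2}$ and Hoeffding's lemma. The logarithm of the factor at $\varpi$ is at most
\[
\tfrac12\alpha_\varpi^2+\beta_\varpi\E_q^*X_\varpi^2+\tfrac18\beta_\varpi^2
=\frac{t_d^2-t_{2d}}{2q^d}+O\big(q^{-2d}(1+\max t_k^2)\big).
\]
Now sum over $\varpi$.

For (b), define $a_\mu$ by the formal identity $e^{-\G(t)}\E_q^*e^{\langle t\rangle}=\sum a_\mu t_\mu$. The stated formula then holds for $F=e^{\langle t\rangle}$, and hence for every monomial. Give power series in $t$ the Banach algebra norm $\|\sum c_\mu t_\mu\|=\sum|c_\mu|b^{|\mu|}$. The factor at $\varpi$ is
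\[
1+(e^{\beta_\varpi}\cosh\alpha_\varpi-1)\,\E_q^*X_\varpi^2 .
\]
For large $q$, its logarithm is $(t_d^2-t_{2d})/(2q^d)+O(b^{4d}q^{-2d})$ in this norm. Summing over $\varpi$ gives $\|\log\sum a_\mu t_\mu\|\ll b^2q^{-1/2}$.
\end{proof}

Let $s_\lambda(t)$ be the Schur function, with the $k$-th power sum replaced by $t_k$. The universal symplectic characters $\spc_\lambda\in\mathbb R[p_1,p_2,\dots]$ are given by Littlewood's identity
\begin{equation}\label{eq:little}
e^{\langle t\rangle-\G(t)}=\sum_\lambda s_\lambda(t)\,\spc_\lambda .
\end{equation}
They have degree $|\lambda|$, and they specialize to $\chi_\lambda$ when $\lambda$ has at most $g$ parts \cite{KT}. Weighting the Gaussian measure by the left side of \eqref{eq:little} shifts $p_k$ by $t_k$. With Cauchy's identity, this shows that the $\spc_\lambda$ are orthonormal for $\E_\infty^*$ and that
\begin{equation}\label{eq:parts}
\E_\infty^*[s_\lambda(\partial)F]=\E_\infty^*[F\,\spc_\lambda].
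\end{equation}
Expanding in products of normalized Hermite polynomials also gives
\begin{equation}\label{eq:l1}
|F|_1\le C^{\deg F}\|F\|_2 .
\end{equation}

\begin{lemma}\label{lem:hook}
Let $d\ge1$, and let $F$ be a linear combination of the $\spc_\lambda$ with $\lambda_{d+1}\le d$. Then $\|\partial_\mu F\|_2\le(2d)^{|\mu|}\|F\|_2$. Moreover,
\[
\partial_\mu F=\sum_{|\tau|=|\mu|}c_\tau s_\tau(\partial)F\qquad\text{with}\qquad\sum|c_\tau|\le(2d)^{|\mu|}.
\]
\end{lemma}

\begin{proof}
The diagrams in question lie in the union of the first $d$ rows and the first $d$ columns. Within this class there are at most $2d$ ways to add a box, and at most $2d$ ways to remove one.

By \eqref{eq:little}, $\partial_\mu\spc_\lambda=\sum_\tau\chi^{\lambda/\tau}(\mu)\,\spc_\tau$, where $\chi^{\lambda/\tau}$ is a skew character of the symmetric group. Its values are bounded by the number of standard tableaux of shape $\lambda/\tau$. So the matrix of $\partial_\mu$ has absolute row and column sums at most $(2d)^{|\mu|}$, which proves the first claim.

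Next, $\partial_\mu=\sum_\tau\chi^\tau(\mu)s_\tau(\partial)$, and $s_\tau(\partial)\spc_\lambda=0$ unless $\tau\subset\lambda$. We may thus keep only the $\tau$ with $\tau_{d+1}\le d$. Together these have at most $(2d)^{|\mu|}$ standard tableaux.
\end{proof}

\section{Mollified sums over zeros}

\subsection{The mollifier}
The estimates of this subsection are uniform in $q$, including $q=\infty$. Let $E_\ell(x)=\sum_{0\le n\le\ell}x^n/n!$. For $\ell\ge0$ and real $x$,
\begin{equation}\label{eq:taylor}
|E_\ell(x)-e^x|\le2^{-\ell}e^{2|x|}.
\end{equation}
In particular, $E_\ell(x)=e^x(1+O(e^{-\ell/3}))$ for $|x|\le\ell/10$. For even $\ell\geq 2$, the derivative of $E_\ell(x)E_\ell(-x)$ is $x^\ell(E_{\ell-1}(x)-E_{\ell-1}(-x))/\ell!$, which has the sign of $x$. Hence $E_\ell(x)E_\ell(-x)\ge1$ and $E_\ell>0$.

Let $g\ge w\ge w_0$, where $w_0$ is a large absolute constant. Put
\[
N=g/w,\quad w_i=2^iw,\quad N_i=g/w_i,\quad J_i=(N_{i+1},N_i],\quad \ell_i=2\lceil w_i^{3/4}\rceil,
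\]
and let $I$ be the last index with $N_I\ge1$. Note that $\sum_{k\in J_i}1/k\le1$. Call a real sequence $t$ \emph{admissible} if it is supported on $k\le N$ and $|t_k|\le1$. For such $t$, put
\[
W[t]=\prod_{i=0}^IE_{\ell_i}\Big(\sum_{k\in J_i}\frac{t_kp_k}k\Big)>0 .
\]
Then $\deg W[t]\le\sum\ell_iN_i\le g/100$ and $|W[t]|_1\le eg$. By a \emph{form of length} $m\ge1$ we mean an expression $m^{-1}\sum_{1\le k\le m}c_kp_k$ with real $|c_k|\le2$.

\begin{lemma}\label{lem:moment}
Let $t,t'$ be admissible, and let $Q_1,\dots,Q_n$ be $n\ge0$ forms of total length at most $g/4$. Then
\[
\big|\E_q\big[W[t]W[t']Q_1\cdots Q_n\big]\big|\le C^{n+1}n^{n/2}e^{\G(t+t')}.
\]
\end{lemma}

\begin{proof}
Since $e^{\G(t+t')}\gg1/g$, Lemma \ref{lem:low} lets us replace $\E_q$ by $\E_q^*$. By H\"older's inequality we may then replace the product of the forms by
\[
|Q|^n\le n^{n/2}(e^{\sqrt nQ}+e^{-\sqrt nQ})
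\]
for a single form $Q$. Here $Q=\langle v\rangle$ with $|v_k|\le2$ and $\sum|v_k|/k\le2$.

Bound each factor $E_\ell(x)$ by $e^x+2^{-\ell}(e^{2x}+e^{-2x})$ and expand. Consider a term in which $h$ of the factors are not replaced by $e^x$. Apart from its powers of $2$, it is $e^{\langle t''\pm\sqrt nv\rangle}$, where $|t''_k|\le4$ and $t''=t+t'$ outside at most $h$ blocks $J_i$. By Lemma \ref{lem:edge}(a), its mean is at most $\exp(\G(t+t')+O(1+n+h))$. The lemma follows because $\prod_i(1+C2^{-\ell_i})\ll1$.
\end{proof}

Now take $t^\theta_k=(1-k/N)\cos k\theta$ for $k\le N$, so that $\langle t^\theta\rangle=S_N(\theta)$. Put
\[
P_i(\theta)=\sum_{k\in J_i}\frac{t_k^\theta p_k}k,\qquad
W_i(\theta)=\prod_{i\le h\le I}E_{\ell_h}(P_h(\theta)),\qquad W(\theta)=W_0(\theta)=W[t^\theta].
\]
Let $\omega(x)=\log\min(N,1/\|x\|)$. The estimate $\sum_{k\le N}k^{-1}\cos kx=\omega(x)+O(1)$ gives
\begin{equation}\label{eq:G}
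\G(\pm t^\theta)=\tfrac14\log N+(\tfrac14\mp\tfrac12)\,\omega(2\theta)+O(1).
\end{equation}
So $e^{\G(t^\theta)}\ll g^{1/4}$, and the same holds when $t^\theta$ is cut off at $N_i$. Similarly,
\[
e^{\G(t^\theta+t^{\theta'})}\ll g^{1/2}\|\theta-\theta'\|^{-1/2}\|\theta+\theta'\|^{-1/2}.
\]
If $\Phi$ is a trigonometric polynomial of degree at most $g/10$, then
\[
\sum_j\Phi(\theta_j)=\frac g{2\pi}\int_0^{2\pi}\Phi(\theta)\Big(2+\frac2g\sum_{1\le k\le g/10}p_k\cos k\theta\Big)d\theta ,
\]
and the last factor is $2$ plus a form of length $g/10$. Lemma \ref{lem:moment} therefore gives
\begin{equation}\label{eq:sums}
\E_q\sum_jW_i(\theta_j)Q(\theta_j)^{2s}\le C^{s+1}s^sg^{5/4},\qquad
\E_q\Big(\sum_jW(\theta_j)\Big)^2\ll g^{5/2}.
\end{equation}
Here $Q(\theta)$ is any form of length $m$ whose coefficients are trigonometric polynomials in $\theta$ of degree at most $m$, and $s\ge0$ is an integer with $sm\le g/40$.

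Both $P_i$ and $Q_i:=S_{N_i}-\sum_{h\ge i}P_h$ are such forms, of length $N_i$. Call $j$ \emph{good} if $|P_i(\theta_j)|,|Q_i(\theta_j)|\le\ell_i/10$ for all $i\le I$, and \emph{bad} otherwise. Put
\[
\xi_j=Y_j\exp(\sigma_N(0)-S_N(\theta_j)).
\]
By \eqref{eq:taylor} and Lemma \ref{lem:approx},
\begin{equation}\label{eq:factor}
\begin{aligned}
Y_j&=(1+O(1/w))\,e^{-\sigma_N(0)}W(\theta_j)\xi_j&&\text{if $j$ is good,}\\
\xi_j&\le e^{CRw}&&\text{if $j$ is $R$-separated.}
\end{aligned}
\end{equation}
Finally, define a measure of bounded total mass on pairs $(U,j)$ by
\[
\nu_q[\Xi]=g^{-5/4}\,\E_q\sum_jW(\theta_j)\,\Xi(U,j).
\]

\begin{lemma}\label{lem:bad}
We have $\nu_q[j\text{ bad}]\ll e^{-cw\log w}$ and
\[
\E_q\sum_{j\text{ bad, $R$-separated}}Y_j\le\varepsilon_R(w)g^{1/4},
\]
where $\varepsilon_R(w)$ depends only on $R$ and $w$, and tends to $0$ as $w\to\infty$.
\end{lemma}

\begin{proof}
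Let $i$ be the largest index at which the condition for $j$ to be good fails, and let $s=\lfloor w_i/40\rfloor$. Then
\[
1\le(10/\ell_i)^{2s}\big(P_i(\theta_j)^{2s}+Q_i(\theta_j)^{2s}\big).
\]
Inserting this factor and applying \eqref{eq:sums} gains $(Cs/\ell_i^2)^s\le e^{-cw_i\log w_i}$. Summing over $i$ proves the first claim.

If $j$ is also $R$-separated, apply Lemma \ref{lem:approx} with $N_{i+1}$. The conditions hold at all indices above $i$, so $Y_j\ll g^{-1}e^{CRw_i}W_{i+1}(\theta_j)$. This includes $i=I$, where $S_{N_{I+1}}=0$ and $W_{I+1}=1$. The same argument then gives the second claim, with $\varepsilon_R(w)=C\sum_{i\ge0}\exp(CRw_i-cw_i\log w_i)$.
\end{proof}

\subsection{Local statistics}
In this subsection $w$ is fixed, and we work along any sequence in which $q\to\infty$ and $g\to\infty$. A \emph{local statistic} is a function
\[
L(\theta)=\sum_k\kappa(\theta-\theta_k),
\]
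where $\kappa$ is an even real trigonometric polynomial of degree $O(g)$, depending on $g$, with $\kappa(x)\ll1/g+(1+g^2\|x\|^2)^{-1}$. Implied constants may depend on $w$ and on the statistics under consideration.

Such an $L$ is $O(1+\Lambda)$, where $\Lambda(\theta)=\sum_k(1+g^2\|\theta-\theta_k\|^2)^{-1}$. For fixed $n\ge1$, large $g$ and $a\in\{q,\infty\}$, we have
\begin{equation}\label{eq:Lambda}
\E_a[W(\theta)\Lambda(\theta)^n]\le(Cn)^ng^{1/4},\qquad \nu_a[\Lambda(\theta_j)^n]\le(Cn)^n .
\end{equation}
Indeed, $\Delta_m(x)+\Delta_m(x+\pi/m)\ge4/(m\|x\|+\pi)^2$. With $m=\lfloor g/(40n)\rfloor$, this gives $\Lambda\le C(n+|Q|)$ for a form $Q(\theta)$ of length $m$. Now apply Lemma \ref{lem:moment} and \eqref{eq:sums} to $Q^{2n}$.

\begin{proposition}\label{prop:transfer}
Let $\Pi$ be a product of a fixed number $d\ge1$ of local statistics. Then, uniformly in $\theta$,
\[
\E_q[W(\theta)\Pi(\theta)]=\E_\infty[W(\theta)\Pi(\theta)]+o(g^{1/4}).
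\]
\end{proposition}

\begin{proof}
We omit $\theta$ from the notation and write $\Pi=\sum c_\lambda\chi_\lambda$.

\emph{Step 1: reduction to low degree.}
The numerator in Weyl's formula for $\chi_\lambda$ is $\det(\sin l_i\theta_j)$, with $l_i=\lambda_i+g+1-i$. Multiplying it by $p_k$ gives a sum of determinants in which one $l_i$ is replaced by $l_i\pm k$. Starting from $\lambda=\emptyset$, after $d$ such steps at most $d$ of the $|l_i|$ exceed $g$. Thus $c_\lambda=0$ unless $\lambda_{d+1}\le d$, and Lemma \ref{lem:hook} applies to
\[
\Pi_0=\sum_{|\lambda|\le g/4}c_\lambda\,\spc_\lambda .
\]
We have $\|\Pi_0\|_2\le\sup|\Pi|\le g^{O(1)}$.

If $V_\lambda\subset V_\mu\otimes V_\tau$, then $|\lambda|\ge|\tau|-|\mu|$ by self-duality. So if $\deg F\le g/20$, the function $F(\Pi-\Pi_0)$ involves only characters with $|\lambda|>g/5$. Together with Lemma \ref{lem:low}, this gives
\begin{equation}\label{eq:return}
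\E_\infty[F\Pi]=\E_\infty^*[F\Pi_0]\qquad(\deg F\le g/20).
\end{equation}

Taking $\rho=1/2$ in \eqref{eq:pA} gives $\|\Pi\|_A\le e^{O(g)}$. Taking $\rho=1/w_i$ gives $\log\|p_k\|_A\le CN_i\log w_i$ for $k\in J_i$, and so
\begin{equation}\label{eq:WA}
\log\|W\|_A\le C\sum_i\ell_iN_i\log w_i\le Cg .
\end{equation}
By \eqref{eq:vanish}, $|\E_q[W(\Pi-\Pi_0)]|\le e^{O(g)}q^{-g/340}=o(1)$. By Lemma \ref{lem:low} and \eqref{eq:l1}, $\E_q[W\Pi_0]=\E_q^*[W\Pi_0]+o(1)$.

In view of \eqref{eq:return}, Lemma \ref{lem:edge}(b) and the Leibniz rule, it remains to find a constant $b$ such that, for all partitions $\alpha,\beta$,
\begin{equation}\label{eq:claim}
\E_\infty^*[\partial_\alpha W\,\partial_\beta\Pi_0]\ll b^{|\alpha|+|\beta|}g^{1/4}.
\end{equation}

\emph{Step 2: the case $|\alpha|+|\beta|>\log g$.}
If $\alpha$ has $n_i$ parts in $J_i$, then $\partial_\alpha W=t_\alpha\prod_iE_{\ell_i-n_i}(P_i)$, where $t=t^\theta$. So $|\partial_\alpha W|\le\prod_ie^{|P_i|}$. There are $O(\log g)$ independent factors, each of bounded norm, and hence $\|\partial_\alpha W\|_2\le g^{O(1)}$. By Lemma \ref{lem:hook}, the left side of \eqref{eq:claim} is at most $g^{O(1)}(2d)^{|\beta|}$ in absolute value. This suffices in the present case.

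\emph{Step 3: the case $|\alpha|+|\beta|\le\log g$.}
Let $W^*$ be obtained from $W$ by replacing $E_{\ell_i}$ with the exponential for each block $J_i$ that meets $[1,\log g]$. These blocks have $\ell_i\ge g^{2/3}$. So \eqref{eq:taylor} and the independence of the blocks give, for large $g$,
\begin{equation}\label{eq:star}
\|\partial_\alpha W-t_\alpha W^*\|_4\le2^{-\sqrt g}\qquad(0\le|\alpha|\le\log g).
\end{equation}
By Lemma \ref{lem:hook}, it is now enough to prove that $\E_\infty^*[W^*s_\tau(\partial)\Pi_0]\ll g^{1/4}$ for $|\tau|\le\log g$.

Weight the Gaussian measure by $W^*$ and normalize it. The variables $p_k-t_k$ with $k\le\log g$ then have the original Gaussian law, and they are independent of the other variables. Let $H$ be $\spc_\tau$ evaluated at these shifted variables. By \eqref{eq:parts} and orthonormality,
\[
\E_\infty^*[W^*s_\tau(\partial)\Pi_0]=\E_\infty^*[W^*H\Pi_0],\qquad
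\E_\infty^*[W^*H^2]=\E_\infty^*W^*\ll g^{1/4}.
\]
By \eqref{eq:l1} and H\"older's inequality, $\|H\|_4\le\exp(O(\log^2g))$. So \eqref{eq:star} lets us replace $W^*$ by $W$ in the two means that contain $H$, with error $o(1)$. Now return to the group by \eqref{eq:return} and apply the Cauchy--Schwarz inequality there:
\[
|\E_\infty^*[WH\Pi_0]|=|\E_\infty[WH\Pi]|\le\E_\infty[WH^2]^{1/2}\,\E_\infty[W\Pi^2]^{1/2}\ll g^{1/4}.
\]
The last step uses Lemma \ref{lem:low} and \eqref{eq:Lambda}. This proves \eqref{eq:claim}.
\end{proof}

Let $\one_R$ be the indicator of the event that $j$ is $R$-separated. We have $\Gamma_m=2-m/g+(m/g)Q$ for a form $Q$ of length $m$. So \eqref{eq:sums} with $s=1$ gives, for $K\ge40$ and $a\in\{q,\infty\}$,
\begin{equation}\label{eq:large}
\nu_a\big[\Gamma_m(\theta_j)>8R\text{ for some power of two }m<g/K\big]\ll(RK)^{-2}.
\end{equation}

\begin{proposition}\label{prop:compare}
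We have $\nu_q[1]=\nu_\infty[1]+o(1)$. For fixed $R\ge1$, a fixed bounded Lipschitz function $\psi\ge0$, and $a,a'\in\{q,\infty\}$,
\[
\nu_a[\psi(\log\xi_j)\one_R]\le\nu_{a'}[\psi(\log\xi_j)\one_{20R}]+o(1).
\]
\end{proposition}

\begin{proof}
Let $\Pi$ be a product of local statistics, possibly empty. Choose an integer $m\asymp g$ exceeding the degree of $W\Pi$ in $\theta$. The kernel $4m\Delta_{2m}-m\Delta_m$ has Fourier coefficients $1$ up to order $m$. Hence
\[
\sum_jW(\theta_j)\Pi(\theta_j)=\frac g{2\pi}\int_0^{2\pi}W(\theta)\Pi(\theta)L_0(\theta)\,d\theta
\]
for a local statistic $L_0$. Proposition \ref{prop:transfer} gives $\nu_q[\Pi(\theta_j)]=\nu_\infty[\Pi(\theta_j)]+o(1)$.

Consider the joint laws of finitely many local statistics at $\theta_j$ under $\nu_q$ and $\nu_\infty$. By \eqref{eq:Lambda}, these laws are tight, and their subsequential limits are determined by their moments. So any fixed bounded continuous function of these statistics has the same integral for $\nu_q$ and $\nu_\infty$, up to $o(1)$.

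Fix $K\ge40$ and put $L=S_{Kg}-S_N-\sigma_{Kg}(0)+\sigma_N(0)$. The kernel $\sigma_{Kg}-\sigma_N=r_N-r_{Kg}$ has nonnegative coefficients, so it is bounded by its value $O(1)$ at $0$. By Lemma \ref{lem:approx}, $L$ is therefore a local statistic, and $\log\xi_j=L(\theta_j)+O(R/K)$ when $j$ is $20R$-separated.

The $\Gamma_m$ with $m$ a power of two in $[g/K,32Rg]$ are also local statistics. After passing to a subsequence, their number is constant. Let $\chi\in[0,1]$ be a continuous function of their values at $\theta_j$, equal to $1$ if all are at most $7R$ and to $0$ if one exceeds $8R$. By Lemma \ref{lem:fejer} and \eqref{eq:large},
\begin{align*}
\nu_a[\psi(\log\xi_j)\one_R]
&\le\nu_a[\psi(L(\theta_j))\chi]+O(1/K)\\
&=\nu_{a'}[\psi(L(\theta_j))\chi]+O(1/K)+o(1)\\
&\le\nu_{a'}[\psi(\log\xi_j)\one_{20R}]+O(1/K)+o(1),
\end{align*}
where the constants in $O(1/K)$ do not depend on $K$. Let $K\to\infty$.
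\end{proof}

\section{Average over the family}

In this section we use two facts from Proposition \ref{prop:haar} below:
\begin{equation}\label{eq:haar}
\I(g)\asymp g^{1/4},\qquad (1-C/R)\,\I(g)\le\E_\infty\varphi_R\le\I(g).
\end{equation}

\subsection{Arbitrary genus}

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ with the following property. For every $R\ge1$ and $\varepsilon>0$ there is $q_0$ such that, for all odd prime powers $q\ge q_0$ and all $g\ge1$,
\[
(1-C/R-\varepsilon)\,\I(g)\le\overline D_R(\HH)\le(1+\varepsilon)\,\I(g).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:Dphi}, it suffices to prove these bounds for $\E_q\varphi_R$, with $o(1)$ in place of $\varepsilon$, along any sequence with $q\to\infty$. We may assume that $g$ is constant or tends to infinity. For constant $g$, the function $\varphi_R$ is bounded and continuous outside a Haar null set, so equidistribution and \eqref{eq:haar} give the result.

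Let $g\to\infty$, and fix $w$. Put $\psi(x)=\min(e^x,e^{CRw})$, with $C$ as in \eqref{eq:factor}, and $z=ge^{-\sigma_N(0)}\ll w$. For $a,a'\in\{q,\infty\}$, \eqref{eq:factor} and Lemma \ref{lem:bad} give
\begin{align*}
g^{-1/4}\E_a\varphi_R&\le(1+C/w)\,z\,\nu_a[\psi(\log\xi_j)\one_R]+\varepsilon_R(w),\\
z\,\nu_{a'}[\psi(\log\xi_j)\one_{20R}]&\le(1+C/w)\,g^{-1/4}\E_{a'}\varphi_{20R}+Cw\,e^{CRw-cw\log w}.
\end{align*}
Proposition \ref{prop:compare} joins these two inequalities. Since $w$ is arbitrarily large,
\[
\E_a\varphi_R\le(1+o(1))\,\E_{a'}\varphi_{20R}+o(g^{1/4}).
\]
By \eqref{eq:haar}, the case $(a,a')=(q,\infty)$ gives the upper bound. The case $(a,a')=(\infty,q)$, with $R/20$ in place of $R$, gives the lower bound for $R\ge20$. For $R<20$ the lower bound is trivial if $C\ge20$.
\end{proof}

\subsection{Cha's truncation}
Put $\eta=1/3000$. When $g\le q^\eta$, we can compare averages of nonnegative functions directly.

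\begin{lemma}\label{lem:positive}
Let $q$ be large and $g\le q^\eta$. Every class function $F\ge0$ with $\|F\|_A<\infty$ satisfies
\[
\E_qF\le2\,\E_\infty F+O(q^{-g/85}\|F\|_A).
\]
\end{lemma}

\begin{proof}
Since $2g/\sqrt q\le q^{-2/5}$, \eqref{eq:vanish} gives $\E_q\chi_\lambda\ll q^{-\min(|\lambda|,g)/85}\dim V_\lambda$. This disposes of the terms of $F=\sum c_\lambda\chi_\lambda$ with $|\lambda|\ge g$.

Positivity gives $|c_\lambda|\le\dim V_\lambda\cdot\E_\infty F$. Also $\sum_{|\lambda|=k}\dim V_\lambda\le(2g)^k$, since these representations all occur in the $k$-th tensor power of the standard one. So the terms with $0<|\lambda|<g$ contribute
\[
\ll\E_\infty F\sum_{k\ge1}(4g^2q^{-1/85})^k=o(\E_\infty F).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:poly}
Let $q\to\infty$ through odd prime powers. Let $g\ge1$ and $T$ vary with $q$ so that $g,T\le q^{1/3000}$ and $T/g^{1/4}\to\infty$. Then
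\[
\overline D^T(\HH)\sim\I(g).
\]
We also have $\overline B^T(\HH)\sim\I(g)$ if, in addition, either $g=o(\sqrt{\log q})$ or the proportion of curves satisfying LI tends to $1$.
\end{theorem}

\begin{proof}
We may again assume that $g$ is constant or tends to infinity. Let $\delta=q^{-4\eta}$, and let $\Omega$ be the event that $\|\theta_j-\theta_k\|\ge\delta$ for all $j\ne k$.

\emph{Step 1: very small gaps are rare.}
Let $m=\lfloor1/\delta\rfloor$ and
\[
F=\sum_{j\ne k}\Delta_m(\theta_j-\theta_k)=\frac1m\sum_{|n|<m}\Big(1-\frac{|n|}m\Big)p_{|n|}^2-2g .
\]
Then $F\ge0.9$ outside $\Omega$. The Haar eigenangles in $[0,\pi]$ form a determinantal process with kernel $O(g)$, so $\E_\infty F\ll g^2/m$. Taking $\rho=1-1/m$ in \eqref{eq:pA} gives $\|F\|_A\le C^gm^{4g}$. By Lemma \ref{lem:positive},
\begin{equation}\label{eq:Omega}
\E_q[1-\one_\Omega]\ll q^{-2\eta}.
\end{equation}

\emph{Step 2: a mollified second moment.}
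If $g\to\infty$, take $w=w_0$ and $W^-(\theta)=W[-t^\theta]$, so that $WW^-\ge1$. If $g$ is constant, take $W^-=1$. We claim that
\begin{equation}\label{eq:second}
\E_q\Big[\one_\Omega\sum_jY_j^2W^-(\theta_j)\Big]\ll g^{-3/4}.
\end{equation}

First consider the Haar average, without $\one_\Omega$. By \eqref{eq:palm} below, it equals $1$ when $W^-=1$. When $g\to\infty$, it is the mean over $\theta\in[0,\pi]$ and over $\USp(2g-2)$ of
\[
\prod_iE_{\ell_i}(-P_i(\theta)-y_i),\qquad y_i=2\sum_{k\in J_i}\frac{t_k^\theta\cos k\theta}k\in[0,2].
\]
We have $\sum y_i=\log N+\omega(2\theta)+O(1)$. Expanding as in the proof of Lemma \ref{lem:moment} and using \eqref{eq:G}, we bound the mean over the group by
\[
C\exp\Big(\G(-t^\theta)-\sum_i y_i\Big)\ll g^{-3/4}.
\]

To pass to $\E_q$, let $\epsilon=\delta/g$, $r=1-\epsilon$ and
\[
\widetilde Y_j=\epsilon\,|\det(I-re^{-i\theta_j}U)|^{-1},\qquad F=\sum_j\widetilde Y_j^2W^-(\theta_j).
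\]
The identity $|1-re^{ix}|^2=\epsilon^2+r|1-e^{ix}|^2$ shows that $\widetilde Y_j\ll Y_j$ everywhere, and that $Y_j\ll\widetilde Y_j$ on $\Omega$. In particular $\E_\infty F\ll g^{-3/4}$.

Write $W^-(\theta)=\sum_{|n|\le g}u_ne^{in\theta}$. The proof of \eqref{eq:WA} gives $\sum\|u_n\|_A\le C^g$. With $h_a=\tr\operatorname{Sym}^aU$, we have
\[
F=\epsilon^2\sum_{a,b\ge0}\sum_{|n|\le g}r^{a+b}h_ah_bu_n\,p_{|b-a+n|}.
\]
Apply \eqref{eq:pA} with $\rho=\sqrt r$, and use $\sum_a\rho^a\|h_a\|_A=(1-\rho)^{-2g}$. This gives $\|F\|_A\le C^g\epsilon^{-6g}\le C^gq^{g/100}$. Lemma \ref{lem:positive} now proves \eqref{eq:second}.

\emph{Step 3: the zeros that are not separated.}
Suppose that $g\to\infty$. We show that
\begin{equation}\label{eq:tight}
\limsup\nu_\infty[1-\one_{20R}]\ll R^{-1/3}.
\end{equation}
Fix $\theta_2,\dots,\theta_g$, and let $\Phi(\theta_1)$ be $W(\theta_1)$ times the Weyl density. This is a nonnegative trigonometric polynomial of degree at most $3g$, and it vanishes at $0,\pi,\pm\theta_2,\dots,\pm\theta_g$. By Bernstein's inequality, its integral over the points within $x$ of these zeros is at most $x\int|\Phi'|\le3gx\int\Phi$. So the event that $\theta_j$ has a neighbor within $R^{-1/3}/g$ has $\nu_\infty$-measure $O(R^{-1/3})$.

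Outside this event, $\Gamma_m(\theta_j)\ll R^{2/3}\Lambda(\theta_j)$ for all $m\ge g/40$. By \eqref{eq:Lambda}, the right side exceeds $cR$ only on a set of measure $O(R^{-1/3})$. The smaller $m$ are covered by \eqref{eq:large}. Lemma \ref{lem:fejer} now gives \eqref{eq:tight}.

Proposition \ref{prop:compare} with $\psi=1$ then shows that $\limsup\nu_q[1-\one_{400R}]\ll R^{-1/3}$. By the Cauchy--Schwarz inequality, $WW^-\ge1$ and \eqref{eq:second},
\[
\E_q[\one_\Omega(\varphi-\varphi_R)]\ll\big(g^{-3/4}\cdot g^{5/4}\nu_q[1-\one_R]\big)^{1/2}\ll(R^{-1/6}+o(1))\,g^{1/4}.
\]

\emph{Step 4: the average of $D^T$.}
We claim that, for any events $\mathcal A$ with $\E_q\one_{\mathcal A}\to1$,
\begin{equation}\label{eq:robust}
\E_q[\varphi\one_\Omega\one_{\mathcal A}]\sim\I(g).
\end{equation}
For constant $g$, this follows from equidistribution and \eqref{eq:Omega}, because $\varphi\one_\Omega$ is bounded in $L^2$ by \eqref{eq:second}.

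For $g\to\infty$, fix $R$ and any $w\ge w_0$. The contribution of the good zeros to $g^{-1/4}\varphi_R$ is bounded in $L^2$, by \eqref{eq:factor} and \eqref{eq:sums}. That of the bad zeros has mean at most $\varepsilon_R(w)$. As $w$ is arbitrary, we get
\[
\E_q[\varphi_R\one_\Omega\one_{\mathcal A}]=\E_q\varphi_R+o(g^{1/4}).
\]
Theorem \ref{thm:all} and Step 3 give \eqref{eq:robust} on letting $R\to\infty$.

In particular $\E_q[\varphi\one_\Omega]\ll g^{1/4}$. By Markov's inequality and \eqref{eq:Omega}, we may thus take $\mathcal A=\{\varphi\le T\}$. The curves outside $\Omega$ contribute $O(Tq^{-2\eta})=o(1)$ to $\overline D^T$. With \eqref{eq:Dphi}, this proves the first assertion.

\emph{Step 5: the average of $B^T$.}
By \eqref{eq:robust} and $B\le D$, it is enough to show that $B\ge(1-o(1))D$ for a proportion of the curves tending to $1$. This is clear under the hypothesis on LI, so let $g=o(\sqrt{\log q})$.

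By \cite[Proposition 2.2]{Cha}, a curve with simple zeros satisfies
\[
\frac{M_f(X)}{q^{(X+1)/2}}=\sum_{j=1}^gb_j\cos(X\theta_j+\phi_j)+o(1)\qquad(X\to\infty),
\]
with $b_j\ge0$ and $\sum b_j=D$. Let $K\ge2$ be an integer, and suppose that $\sum_{j\le g}n_j\theta_j\notin2\pi\mathbb Z$ for all nonzero $n\in\mathbb Z^g$ with $\max|n_j|\le K$. As in Bohr and Jessen's proof of Kronecker's theorem, average over $X$ with the weight $\prod_{j\le g}K\Delta_K(X\theta_j+\phi_j)$. The weight has mean $1$, and each cosine has weighted mean $1-1/K$. Hence $B\ge(1-1/K)D$.

To count the curves that have such a relation, let $m=K^{2g}$ and $F=\sum_n\Delta_m(\sum_j n_j\theta_j)$, with $n$ as above. With respect to the uniform probability measure, the Weyl density is $2^g\det(\sin k\theta_j)^2/g!\le(2e)^g$, by Hadamard's inequality. So $\E_\infty F\le(C/K)^g$.

Only characters with $\lambda_1\le Km$ occur in $F$. There are at most $(Km+1)^g$ of them, each of dimension at most $(2Km+1)^{g^2}$, and their coefficients are at most $(2K+1)^g$ in absolute value. Thus $\log\|F\|_A\ll g^3\log K$, which is $o(g\log q)$ if $K\to\infty$ slowly enough. Lemma \ref{lem:positive} gives $\E_qF\to0$. Since $F\ge1$ when there is a relation, the proof is complete.
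\end{proof}

\section{Averages on unitary symplectic groups}\label{sec:RMT}

This section does not depend on the arguments above. The Weyl density of $\theta_1,\dots,\theta_g\in[0,\pi]$ is
\[
\frac{2^{g^2}}{g!\,\pi^g}\prod_{j<k}(\cos\theta_j-\cos\theta_k)^2\prod_j\sin^2\theta_j .
\]
Let $U'\in\USp(2g-2)$ have angles $\pm\theta_1,\dots,\pm\theta_{g-1}$, and put $\theta=\theta_g$. Then $Y_g^{-1}=2\sin\theta\,|\mathcal Z_{U'}(\theta)|$, and the density above is that of $U'$ times $Y_g^{-2}/(2\pi g)$. So, for a nonnegative function $\Xi$ of a conjugacy class and a marked pair of angles $\pm\theta_j$,
\begin{equation}\label{eq:palm}
\E_\infty\sum_{j=1}^{2g}\Xi(U,j)=\frac1\pi\int_0^\pi\int_{\USp(2g-2)}Y_g^{-2}\,\Xi(U,g)\,d\mu_{\mathrm{Haar}}(U')\,d\theta .
\end{equation}
This device comes from \cite{HKO} and \cite[\S4]{Cha}. The first assertion below is the formula conjectured by Cha. It is a direct consequence of the two results quoted in its proof, and we claim no novelty for it.

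\begin{proposition}\label{prop:haar}
Let $G$ be the Barnes function. As $g\to\infty$,
\[
\I(g)\sim\sqrt2\,G(\tfrac12)^2\,g^{1/4}\int_0^\pi(\sin\theta)^{1/4}d\theta .
\]
For all $g\ge1$ and $R\ge1$, we have $\E_\infty\varphi_R\ge(1-C/R)\,\I(g)$.
\end{proposition}

\begin{proof}
Let $m_n(\theta)$ be the mean of $|\mathcal Z_U(\theta)|$ over $\USp(2n)$. By \eqref{eq:palm}, $\I(g)=\frac2\pi\int_0^\pi m_{g-1}(\theta)\sin\theta\,d\theta$. For fixed $\theta\in(0,\pi)$, \cite[Theorem 4.1]{Cha} gives
\[
m_n(\theta)\sim2^{-1/2}G(\tfrac32)^2n^{1/4}(\sin\theta)^{-3/4}.
\]
By \cite[Theorem 2.2]{CGMY}, $m_n(\theta)\asymp n^{1/4}(\sin\theta+1/n)^{-3/4}$ uniformly in $\theta$. The first assertion follows by dominated convergence, since $G(\frac32)^2=\pi G(\frac12)^2$.

For the second, give $(\theta,U')$ the probability density proportional to $\sin\theta\,|\mathcal Z_{U'}(\theta)|$. By \eqref{eq:palm}, we must show that $\theta$ fails to be $R$-separated with probability $O(1/R)$. We may assume that $R$ is large. We use twice the inequality $\sup|\Phi|\ll g\int|\Phi|$ for trigonometric polynomials $\Phi$ of degree at most $2g$.

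Given $U'$, the density of $\theta$ is of the form $|\Phi|$, so it is $O(g)$. Hence $\|2\theta\|<2/(Rg)$ has probability $O(1/R)$.

Given $\theta$, the angles $\theta_1,\dots,\theta_{g-1}$ form an orthogonal polynomial ensemble with weight $v(x)=|\cos x-\cos\theta|\sin^2x$. Its intensity at $x$ is
\[
\sup_{\deg Q\le g-2}\frac{v(x)Q(\cos x)^2}{\int_0^\pi v(y)Q(\cos y)^2\,dy}\ll g .
\]
Let $n(x)$ be the number of these angles within $x$ of $\theta$. The process is determinantal with a Hermitian kernel, so $n(x)$ has mean and variance $O(gx)$.

Suppose that $\|2\theta\|\ge2/(Rg)$ and $\theta$ is not $R$-separated. Since $\|\theta+\theta_k\|\ge|\theta-\theta_k|$, we must have $n(x)>Rgx/4$ for some $x$. Then $n(2^a/(Rg))\ge2^a/8$ for some integer $a\ge0$. By Chebyshev's inequality, this has probability $\ll\sum_a2^{-a}/R\ll1/R$.
\end{proof}

\begin{remark}\label{rmk:end}
For $g\le q^{1/3000}$, the estimates \eqref{eq:Omega} and \eqref{eq:robust} show that the untruncated average of $D$ is asymptotic to $\I(g)$ once we discard a proportion $O(q^{-1/1500})$ of the curves, namely those with two angles closer than $q^{-1/750}$. We cannot control the discarded curves. For a single curve with simple zeros, the integrality of discriminants gives only $\varphi\ll_gq^{g(g+1)/4}$, and for large $g$ this exceeds the size of the family.

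To extend the assertion on $B$ to all $g\le q^{1/3000}$, it would suffice to prove LI for most curves in that range. This goes well beyond the sieve results of Kowalski \cite{Kow}. We have not tried to optimize the exponent $1/3000$.
\end{remark}

\end{document}
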